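\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[The K\'ezdy--Snevily conjecture holds asymptotically]{The K\'ezdy--Snevily conjecture on the covering radius\\ of sets of permutations holds asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Let $f(n,2)$ be the least size of a set of permutations of $[n]$ such that every permutation of $[n]$ agrees with one of its members in at least two positions. K\'ezdy and Snevily conjectured that $f(n,2)=n$ for even $n$ and $f(n,2)>n$ for odd $n$, which would imply Ryser's conjecture on Latin squares. Hendrey and Wanless (2020) proved that $f(n,2)>3n/4$. We show that $f(n,2)\ge n-O(\sqrt n\log^{5/2}n)$. Together with a known upper bound this gives $f(n,2)=(1+o(1))n$, the asymptotic form of the conjecture.

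We deduce this from a Dirac-type theorem on perfect rainbow matchings in partially coloured bipartite graphs. Our proof uses linear programming duality to make the R\"odl nibble applicable, and then uses `augmenting stars' to enlarge the matching given by the nibble to a perfect one. As a consequence, we obtain an asymptotically sharp lower bound on the size of maximal permutation codes of length $n$ and distance $n-1$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Covering problems in the symmetric group $S_n$ link coding theory with the study of Latin squares. Two permutations $\pi,\tau\in S_n$ \emph{agree} in position $i$ if $\pi(i)=\tau(i)$, and their \emph{Hamming distance} is the number of positions in which they do not agree. The \emph{covering radius} of $\mathcal P\subseteq S_n$ is the least $r$ such that every permutation is within distance $r$ of a member of $\mathcal P$. Let $f(n,s)$ be the least size of a set with covering radius at most $n-s$. Thus $f(n,s)>m$ means that for any $m$ permutations there is a permutation which agrees with each of them in fewer than $s$ positions.

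Cameron and Ku~\cite{CK} and, independently, K\'ezdy and Snevily (see~\cite{CW}) showed that $f(n,1)=\lfloor n/2\rfloor+1$. The case $s=2$ is much harder. View the rows of a Latin square of order $n$ as $n$ permutations. Every $\pi\in S_n$ has exactly $n$ agreements with these rows in total, so it agrees with each row at most once precisely when it describes a transversal. The cyclic Latin square of even order has no transversal, and hence $f(n,2)\le n$ for even $n$. The following conjecture is recorded by Cameron and Wanless~\cite{CW}.

\begin{conjecture}[K\'ezdy and Snevily]\label{conj}
If $n$ is even, then $f(n,2)=n$. If $n$ is odd, then $f(n,2)>n$.
\end{conjecture}

Conjecture~\ref{conj} implies Ryser's conjecture that every Latin square of odd order has a transversal. It also implies Brualdi's conjecture that every Latin square of order $n$ has a partial transversal of size $n-1$ (see~\cite{CW}), which Montgomery~\cite{Mon23} proved for large $n$. In 2013, Wanless and Zhang showed that the conjectured value is nearly an upper bound for all $n$.

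\begin{theorem}[Wanless and Zhang~\cite{WZ}]\label{thm:wz}
We have $f(n,2)\le n+O(\log n)$.
\end{theorem}

Lower bounds have lagged far behind. The inequality $f(n,2)\ge f(n,1)$ gives about $n/2$, and the best bound that we know of is the following.

\begin{theorem}[Hendrey and Wanless~\cite{HW}]\label{thm:hw}
We have $f(n,2)>3n/4$.
\end{theorem}

Much more is known if no two of the given permutations agree anywhere. In that case the work of Keevash, Pokrovskiy, Sudakov and Yepremyan~\cite{KPSY} on Latin arrays handles $n-O(\log n/\log\log n)$ permutations. The difficulty in Conjecture~\ref{conj} is that the permutations may overlap heavily, so that one pair (position, value) lies in many of them. This does not occur in Stein's generalisation of Latin squares, where each cell holds a single symbol. For that problem an asymptotic result is due to Chakraborti, Christoph, Hunter, Montgomery and Petrov~\cite{CCHMP}.

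\subsection{New results}
Our main result replaces the constant $3/4$ in Theorem~\ref{thm:hw} by the optimal constant $1$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that $f(n,2)\ge n-C\sqrt n\log^{5/2}n$ for all $n\ge2$. In particular, by Theorem~\ref{thm:wz}, $f(n,2)=(1+o(1))n$.
\end{theorem}

This settles Conjecture~\ref{conj} asymptotically. We do not prove its exact form.

We derive Theorem~\ref{thm:main} from a result on rainbow matchings. A graph is \emph{partially coloured} if some of its edges have colours and every colour class is a matching. The other edges are \emph{blank}. A matching is \emph{rainbow} if no colour appears on it twice; it may contain any number of blank edges. The \emph{weighted degree} $w(v)$ of a vertex $v$ is the number of coloured edges at $v$ plus twice the number of blank edges at $v$.

\begin{theorem}\label{thm:dirac}
There is a constant $C$ such that the following holds for all $n\ge2$.

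Let $G$ be a partially coloured bipartite graph with both parts of size $n$, in which every vertex has weighted degree at least $n+C\sqrt n\log^{5/2}n$. Then $G$ has a perfect rainbow matching.
\end{theorem}

The number of colours in Theorem~\ref{thm:dirac} is unrestricted. The main term $n$ is best possible at both extremes. If all edges are blank, it corresponds to the classical minimum degree threshold $n/2$ for a perfect matching. If no edge is blank, a Latin square without a transversal shows that weighted degree $n$ does not suffice.

\subsection{Corollaries}
We record two consequences, with $C$ as in Theorem~\ref{thm:dirac}.

\subsubsection{Partial permutations}
Theorem~\ref{thm:main} remains true for arbitrarily many partial permutations, provided that no position and no value is used too often.

\begin{corollary}\label{cor:partial}
Let $n\ge2$, and let $\mathcal M$ be a family of matchings in $K_{n,n}$ such that every vertex is covered by at most $n-C\sqrt n\log^{5/2}n$ of them. Then $K_{n,n}$ has a perfect matching which shares at most one edge with each member of $\mathcal M$.
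\end{corollary}

\subsubsection{Maximal permutation codes}
A \emph{permutation code} of length $n$ and distance $n-1$ is a subset of $S_n$ in which any two members agree in at most one position. It is \emph{maximal} if no permutation can be added to it.

\begin{corollary}\label{cor:codes}
For $n\ge2$, every maximal permutation code of length $n$ and distance $n-1$ has at least $n-C\sqrt n\log^{5/2}n$ members.
\end{corollary}

For even $n$ this is asymptotically sharp, since the rows of the cyclic Latin square form a maximal code of size $n$.

\subsection{Organisation of the paper}
Sections~\ref{sec:notation} and~\ref{sec:prelim} fix notation and collect tools, and Section~\ref{sec:outline} explains the strategy. In Section~\ref{sec:nibble} we find a nearly perfect rainbow matching. We construct the augmenting stars in Section~\ref{sec:stars} and use them to prove Theorem~\ref{thm:dirac} in Section~\ref{sec:perfect}. The results on permutations are deduced in Section~\ref{sec:perm}.

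\section{Notation}\label{sec:notation}

We put $[n]:=\{1,\dots,n\}$, and all logarithms are natural. A hypergraph is \emph{simple} if any two edges share at most one vertex. We write $e(H)$ for the number of edges of $H$ and $d_H(v)$ for the degree of $v$.

Throughout, $G$ is a partially coloured bipartite graph without multiple edges, whose parts $X$ and $Y$ have size $n$. For $x\in X$ and $y\in Y$ we let $w(xy)$ be $2$ if $xy$ is a blank edge, $1$ if it is a coloured edge, and $0$ if it is not an edge. Thus $w(x)=\sum_{y\in Y}w(xy)$ and $d_G(x)\ge w(x)/2$, and similarly for the vertices of $Y$.

The \emph{label} $\lambda(e)$ of a coloured edge $e$ is its colour, and each blank edge has a new label of its own. So the edges at any vertex have distinct labels, and a matching is rainbow if and only if its labels are distinct. For a set $Z$ of colours, a \emph{$Z$-matching} is a rainbow matching each of whose edges is blank or has its colour in $Z$.

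\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}
We need two standard inequalities.

\begin{lemma}[Hoeffding's inequality~\cite{Hoe}]\label{lem:hoeffding}
Let $S$ be a sum of at most $n$ independent random variables with values in $\{0,1\}$. Then $\mathbb P(|S-\mathbb ES|\ge t)\le2e^{-2t^2/n}$ for all $t>0$.
\end{lemma}

\begin{lemma}[Janson's inequality~\cite{JLR}]\label{lem:janson}
Let $\Gamma$ be a graph with maximum degree at most $a$. Select each vertex independently with probability $p$. The probability that no edge has both its ends selected is at most $\exp(-e(\Gamma)p^2/(2+4ap))$.
\end{lemma}

This is the bound $\exp(-\mu^2/(2\overline\Delta))$ given by \cite[Theorem~2.14]{JLR}, with $\mu=e(\Gamma)p^2$ and $\overline\Delta\le\mu(1+2ap)$.

\subsection{Matchings in hypergraphs}
The R\"odl nibble enters through the following result.

\begin{theorem}[Alon, Kim and Spencer~\cite{AKS}]\label{thm:aks}
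There is a constant $C_0$ such that for all $\Delta\ge2$, every simple $3$-uniform $\Delta$-regular hypergraph on $N$ vertices has a matching which misses at most $C_0N\Delta^{-1/2}\log^{3/2}\Delta$ vertices.
\end{theorem}

Our hypergraphs will not be regular, so we use the following variant.

\begin{lemma}\label{lem:irregular}
Let $\Delta\ge2$ be an integer, and let $H$ be a simple $3$-uniform hypergraph on $N$ vertices with maximum degree at most $\Delta$. Then $H$ has a matching of size at least $e(H)/\Delta-C_0N\Delta^{-1/2}\log^{3/2}\Delta$.
\end{lemma}

\begin{proof}
Let $\varepsilon:=C_0\Delta^{-1/2}\log^{3/2}\Delta$ and $h:=\sum_{v}(\Delta-d_H(v))=N\Delta-3e(H)$. Take $\Delta^2$ disjoint copies of $H$ indexed by $(i,j)\in[\Delta]^2$, and write $v_{ij}$ for the copies of $v$. For each $v\in V(H)$ and each $1\le k\le\Delta-d_H(v)$, add $2\Delta$ new vertices $p_{v,k,i}$ and $q_{v,k,j}$, and the $\Delta^2$ new edges $\{v_{ij},p_{v,k,i},q_{v,k,j}\}$, where $i,j\in[\Delta]$.

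The resulting hypergraph is simple and $\Delta$-regular. Its number of vertices is
\[
\Delta^2N+2\Delta h=3\Delta(e(H)+h)\le3\Delta^2N.
\]
By Theorem~\ref{thm:aks} it has a matching with at least $\Delta(e(H)+h)-\varepsilon\Delta^2N$ edges. At most $\Delta h$ of these are new, since every new edge contains one of the $\Delta h$ vertices $p_{v,k,i}$. Hence some copy of $H$ contains at least $e(H)/\Delta-\varepsilon N$ edges of the matching.
\end{proof}

We also use the $3$-uniform case of a Hall-type condition.

\begin{theorem}[Haxell~\cite{Hax}]\label{thm:haxell}
Let $L$ and $U$ be disjoint sets, and let $H$ be a hypergraph in which every edge consists of one vertex of $L$ and two vertices of $U$. Suppose that for every non-empty $A\subseteq L$ and every $T\subseteq U$ with $|T|\le3(|A|-1)$, some edge meets $A$ and avoids $T$. Then $H$ has a matching which covers $L$.
\end{theorem}

\subsection{Flexible bipartite graphs}
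An \emph{$m$-superconcentrator} is an acyclic digraph with disjoint sets $I$ of $m$ sources and $O$ of $m$ sinks, such that any $I'\subseteq I$ and $O'\subseteq O$ with $|I'|=|O'|$ are joined by $|I'|$ vertex-disjoint directed paths. Valiant~\cite{Val} proved that there are $m$-superconcentrators with $O(m)$ vertices and arcs. They yield a two-sided version of the robustly matchable graphs of Montgomery~\cite{Mon19}.

\begin{lemma}\label{lem:template}
There is an integer $K\ge1$ such that the following holds for all $m\ge1$. There is a bipartite graph $F$ with parts of equal size, at most $Km$ vertices and at most $Km$ edges, and with an $m$-set $X_0$ in one part and an $m$-set $Y_0$ in the other, such that $F-(X'\cup Y')$ has a perfect matching whenever $X'\subseteq X_0$, $Y'\subseteq Y_0$ and $|X'|=|Y'|$.
\end{lemma}

\begin{proof}
Take an $m$-superconcentrator with $O(m)$ vertices and arcs. Let $F$ have parts $\{v^+:v\notin O\}$ and $\{v^-:v\notin I\}$, an edge $u^+v^-$ for each arc $uv$, and an edge $v^+v^-$ for each $v\notin I\cup O$. Put $X_0:=\{v^+:v\in I\}$ and $Y_0:=\{v^-:v\in O\}$.

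Given $X'$ and $Y'$, join the sources corresponding to $X_0\setminus X'$ to the sinks corresponding to $Y_0\setminus Y'$ by disjoint paths. These paths contain no other vertex of $I\cup O$. Their arcs, together with the edges $v^+v^-$ for those $v\notin I\cup O$ which lie on no path, give the required matching.
\end{proof}

\section{An outline of our method}\label{sec:outline}

Regard $n-d$ given permutations as perfect matchings of $K_{n,n}$, each with its own colour. Edges which lie in two or more of them create large codegrees between colours, and this obstructs the nibble. We simply delete these edges. We may lose almost half of the edges at a vertex, but each deleted edge is compensated by an edge at that vertex which lies in no permutation, and so is blank. The weighted degree records this compensation exactly, and it is at least $n+d$ at every vertex.

\smallskip\noindent\textbf{The nibble.}
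The remaining graph can be very irregular, and we have no control over where its blank edges lie. Nevertheless, we show that weighted degree $n$ forces a fractional perfect rainbow matching in which all weights are $O(1/n)$ (Lemma~\ref{lem:lp}). This is the step which produces the sharp constant. The nibble then gives a rainbow matching missing $O(\sqrt n\log^{3/2}n)$ vertices.

\smallskip\noindent\textbf{Augmenting stars.}
For the leftover vertices we use absorbers which resemble the augmenting stars of Kang, K\"uhn, Methuku and Osthus~\cite{KKMO}, whose term we borrow. They too enlarge the matching produced by the nibble, by trading a matching edge for a `star' of disjoint edges, one through each of its vertices, whose other vertices are uncovered. They select many compatible trades by solving an auxiliary matching problem. For graphs such a star takes the following form.

\begin{defn}
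Let $x\in X$ and $y\in Y$. An \emph{augmenting star for $(x,y)$} is a path $xy'x'y$ in $G$ such that $\lambda(xy')\ne\lambda(x'y)$. We call $x'y'$ its \emph{centre}. To \emph{switch} the star is to replace $x'y'$ by $xy'$ and $x'y$.
\end{defn}

Switching a star covers $x$ and $y$, whether or not $xy$ is an edge. In~\cite{KKMO} the stars are left behind by the nibble, and they cover only most of the leftover. We must cover all of it, so we plant the stars before running the nibble, one for each edge of the graph $F$ from Lemma~\ref{lem:template}. Choosing the stars to switch is then a perfect matching problem in $F$, which always has a solution. Here we follow the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, in the distributive form due to Montgomery~\cite{Mon19}. The surplus $d$ in the weighted degrees pays for the vertices and colours on the stars.

\smallskip\noindent\textbf{Completing the matching.}
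The flexible sets $X_0$ and $Y_0$ of $F$ are placed at random, and we reserve a random set of colours. Using only these colours and blank edges, any small leftover can be matched into $X_0\cup Y_0$ (Lemma~\ref{lem:reserve}). Switching suitable stars then covers the rest of $F$.

\smallskip\noindent\textbf{Limitations of the method.}
Both the nibble and the last step require $d$ to be at least about $\sqrt n$. For Latin squares, this barrier was passed in~\cite{KPSY} by means of longer augmenting paths. It would be interesting to do so for Theorem~\ref{thm:dirac}.

\section{Finding nearly perfect rainbow matchings}\label{sec:nibble}

The aim of this section is the following result.

\begin{theorem}\label{thm:near}
There is a constant $C_1\ge1$ such that the following holds for all sufficiently large $n$. If $w(v)\ge n$ for every vertex $v$ of $G$, then $G$ has a rainbow matching of size at least $n-C_1\sqrt n\log^{3/2}n$.
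\end{theorem}

\subsection{The fractional problem}
The next lemma holds for every $n$ and has no error term.

\begin{lemma}\label{lem:lp}
Suppose that $w(v)\ge n$ for every vertex $v$ of $G$. Then there is a function $\varphi\colon E(G)\to[0,4/n]$ whose sum over the edges at any vertex is exactly $1$, and whose sum over any colour class is at most $1$.
\end{lemma}

\begin{proof}
Suppose not. By Farkas' lemma there are real numbers $a_v$ for the vertices $v$, numbers $b_\gamma\ge0$ for the colours $\gamma$, and numbers $z_e\ge0$ for the edges $e$, such that
\begin{equation}\label{eq:dual}
a_x+a_y\le b(xy)+z_{xy}\qquad\text{for all }xy\in E(G),
\end{equation}
and
\begin{equation}\label{eq:violate}
\sum_{v\in X\cup Y}a_v>B+\frac4n\sum_{e\in E(G)}z_e,\qquad\text{where }B:=\sum_\gamma b_\gamma.
\end{equation}
Here $b(e):=b_\gamma$ if $e$ has colour $\gamma$, and $b(e):=0$ if $e$ is blank.

For $P\in\{X,Y\}$, call $\theta\colon P\to[0,2]$ \emph{admissible} if $\sum_{v\in P}\theta(v)=n$. Let $\ell_P$ and $u_P$ be the minimum and the maximum of $\sum_{v\in P}\theta(v)a_v$ over all admissible $\theta$. Since $\theta$ is admissible if and only if $2-\theta$ is, we have
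\begin{equation}\label{eq:reflect}
\ell_P+u_P=2\sum_{v\in P}a_v.
\end{equation}

Fix $x\in X$, and define $\theta(y):=w(xy)\,n/w(x)$ for $y\in Y$. As $w(x)\ge n$, this function is admissible. It vanishes if $xy\notin E(G)$, and it is at most $1$ if $xy$ is coloured. Moreover, each colour appears at most once at $x$. So~\eqref{eq:dual} gives
\[
na_x+\ell_Y\le\sum_{y\in Y}\theta(y)(a_x+a_y)\le B+2\sum_{e\ni x}z_e.
\]
Now let $\theta'\colon X\to[0,2]$ be an admissible function which attains $u_X$. Multiply the last inequality by $\theta'(x)/n$ and sum over $x\in X$. These multipliers have sum $1$ and are at most $2/n$, so
\[
u_X+\ell_Y\le B+\frac4n\sum_{e\in E(G)}z_e.
\]
By symmetry the same bound holds for $u_Y+\ell_X$. Adding the two bounds and using~\eqref{eq:reflect}, we obtain a contradiction to~\eqref{eq:violate}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:near}}
Let $\varphi$ be given by Lemma~\ref{lem:lp}, and let $t:=2\sqrt{n\log n}$ and $\Delta:=\lfloor n/4+t\rfloor$. Keep each edge $e$ of $G$ independently with probability $n\varphi(e)/4$. Every vertex has expected degree $n/4$. Every colour class has at most $n$ edges, of which at most $n/4$ are kept in expectation. There are at most $n^2$ colours. So by Lemma~\ref{lem:hoeffding} and a union bound, there is an outcome $G_1$ in which all degrees lie between $n/4-t$ and $\Delta$, and every label appears on at most $\Delta$ edges. In particular,
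\begin{equation}\label{eq:edges}
n-8t\le e(G_1)/\Delta\le n.
\end{equation}

Let $H_1$ be the $3$-uniform hypergraph with an edge $\{x,y,\lambda(xy)\}$ for each edge $xy$ of $G_1$. It is simple, it has maximum degree at most $\Delta$, and its matchings correspond to rainbow matchings of $G_1$. It may have too many labels for Lemma~\ref{lem:irregular} to be useful, so we first merge labels between copies.

Take $s:=\Delta!$ disjoint copies of $H_1$. For each label, say of degree $k\ge1$ in $H_1$, divide its $s$ copies into groups of size $\lfloor\Delta/k\rfloor$, and identify each group to a single vertex. Call the result $H$. Every edge contains only one label, so edges from different copies share at most one vertex. Hence $H$ is simple. Each merged vertex has degree between $\Delta/2$ and $\Delta$, so by~\eqref{eq:edges},
\[
|V(H)|\le2ns+2s\,e(G_1)/\Delta\le4ns.
\]

By Lemma~\ref{lem:irregular} and~\eqref{eq:edges}, $H$ has a matching of size at least
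\[
s\bigl(n-8t-4C_0n\Delta^{-1/2}\log^{3/2}\Delta\bigr)\ge s\bigl(n-C_1\sqrt n\log^{3/2}n\bigr),
\]
for a suitable constant $C_1$. One of the $s$ copies of $H_1$ contains at least a $1/s$ proportion of its edges. These edges give the required rainbow matching. \qed

\section{Planting augmenting stars}\label{sec:stars}

Here we construct the stars which will complete the matching. Let $K$ be the constant from Lemma~\ref{lem:template}.

\begin{theorem}\label{thm:stars}
Let $m\ge1$ be an integer, and suppose that $G$ has minimum degree at least $n/2+10Km$. Let $X_0\subseteq X$ and $Y_0\subseteq Y$ have size $m$. Let $Z$ be a set of colours such that every vertex lies in at most $m$ edges with a colour in $Z$.

Then there are a set $W\supseteq X_0\cup Y_0$ of vertices and a set $Z^*$ of colours with the following properties.
\begin{itemize}
\item[(S1)] $|W\cap X|=|W\cap Y|$ and $|W|\le3Km$.
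\item[(S2)] $Z^*\cap Z=\emptyset$ and $|Z^*|\le3Km$.
\item[(S3)] Whenever $X'\subseteq X_0$ and $Y'\subseteq Y_0$ have the same size, there is a $Z^*$-matching whose vertex set is exactly $W\setminus(X'\cup Y')$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $F$ be given by Lemma~\ref{lem:template}. The degree condition implies that $Km\le n$. So we may identify the parts of $F$ with subsets of $X$ and $Y$, in such a way that its two distinguished $m$-sets become $X_0$ and $Y_0$. The edges of $F$ need not be edges of $G$.

Start with $W:=V(F)$ and $Z^*:=\emptyset$. For each edge $xy$ of $F$ in turn, where $x\in X$, we will choose an augmenting star $xy'x'y$ with $x',y'\notin W$ and with no colour in $Z\cup Z^*$. We then add $x'$ and $y'$ to $W$, and the colours on the star to $Z^*$. Since $F$ has at most $Km$ vertices and at most $Km$ edges, (S1) and (S2) hold at all times.

To see that the star exists, call an edge $vu$ \emph{free at $v$} if $u\notin W$ and $vu$ does not have a colour in $Z\cup Z^*$. At every vertex the number of free edges is at least
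\[
n/2+10Km-3Km-m-3Km\ge n/2+3.
\]
Choose an edge $yx'$ which is free at $y$. At each of $x$ and $x'$, more than $n/2$ free edges have a label different from $\lambda(x'y)$. Hence there is a vertex $y'\in Y$ such that both $xy'$ and $x'y'$ are edges of this kind. Then $xy'x'y$ is as required.

It remains to check (S3). Let $M_F$ be a perfect matching of $F-(X'\cup Y')$. Take the centres of all the stars, and switch the stars which belong to edges of $M_F$. The resulting edges cover each vertex of $W\setminus(X'\cup Y')$ exactly once, and they cover no other vertex. Different stars have no colour in common, and the two edges of a switched star have different labels. So these edges form a $Z^*$-matching.
\end{proof}

\section{Using augmenting stars to find perfect rainbow matchings}\label{sec:perfect}

We now prove Theorem~\ref{thm:dirac}. We know nothing about the vertices missed by the nibble except their number, so the following lemma deals with all possible leftovers at once.

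\begin{lemma}\label{lem:reserve}
Let $n$ be sufficiently large, let $\sqrt n\le D\le n^{2/3}$, and let $m:=\lceil1200D\log n\rceil$. Suppose that $G$ has minimum degree at least $n/2$. Then there are sets $X_0\subseteq X$ and $Y_0\subseteq Y$ of size $m$, and a set $Z$ of colours, with the following properties.
\begin{itemize}
\item[(R1)] Every vertex lies in at most $m$ edges with a colour in $Z$.
\item[(R2)] Every set $L\subseteq V(G)\setminus(X_0\cup Y_0)$ with $|L|\le2D$ is covered by a $Z$-matching, each edge of which joins $L$ to $X_0\cup Y_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega$ consist of all vertices and all labels of $G$, so that $|\Omega|\le2n+n^2$. Put $p:=600D\log n/n$, and let $U\subseteq\Omega$ contain each element independently with probability $p$. Let $Z$ be the set of colours in $U$.

Note that $2pn\le m$ and $p^2n\ge\log n$. So by Lemma~\ref{lem:hoeffding} with $t=pn$ and a union bound, with probability $1-o(1)$ we have $|U\cap X|\le m$ and $|U\cap Y|\le m$, and (R1) holds.

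\begin{claim}\label{claim}
With probability $1-o(1)$ the following holds. For all $A\subseteq V(G)$ and $T\subseteq\Omega$ with $1\le|A|\le2D$ and $|T|\le3|A|$, there is an edge $vu$ of $G$ with $v\in A$ and $u,\lambda(vu)\in U\setminus T$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim}]
Fix $A$ and $T$, and let $a:=|A|$. Define a graph $\Gamma$ on $\Omega\setminus T$ as follows. For each $v\in A$ and each edge $vu$ of $G$ with $u,\lambda(vu)\notin T$, join $u$ to $\lambda(vu)$.

The vertex $u$ and the label $\lambda(vu)$ determine $v$, so no edge of $\Gamma$ arises twice. For a given $v\in A$, each element of $T$ rules out at most one edge $vu$. Hence
\[
e(\Gamma)\ge a(n/2-3a)\ge an/3.
\]
The edges of $\Gamma$ arising from a given $v\in A$ form a matching, so $\Gamma$ has maximum degree at most $a$. By Lemma~\ref{lem:janson}, the probability that $U$ contains no edge of $\Gamma$ is at most $e^{-\kappa}$, where
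\[
\kappa:=\frac{anp^2}{6+12ap}\ge\min\Bigl\{\frac{anp^2}{12},\frac{np}{24}\Bigr\}\ge9a\log n.
\]
In the last step we used $D\ge\sqrt n$ for the first term and $a\le2D$ for the second. For given $a$ there are at most $(2n)^a(|\Omega|+1)^{3a}\le n^{8a}$ pairs $(A,T)$. So the claim fails with probability at most $\sum_{a\ge1}n^{-a}=o(1)$.
\end{proof}

Fix $U$ with all the above properties. Extend $U\cap X$ and $U\cap Y$ arbitrarily to $m$-sets $X_0\subseteq X$ and $Y_0\subseteq Y$.

Let $L$ be as in (R2), and note that $L\cap U=\emptyset$. Consider the hypergraph whose edges are the triples $\{v,u,\lambda(vu)\}$ with $v\in L$, $vu\in E(G)$ and $u,\lambda(vu)\in U$. By Claim~\ref{claim} it satisfies the hypothesis of Theorem~\ref{thm:haxell}, and so it has a matching which covers $L$. The corresponding edges of $G$ form the $Z$-matching required in (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
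Weighted degrees never exceed $2n$, so by increasing $C$ we may assume that $n$ is large. Put
\[
D:=C_1\sqrt n\log^{3/2}n\qquad\text{and}\qquad m:=\lceil1200D\log n\rceil.
\]
If $C$ is large enough, then every vertex of $G$ has weighted degree at least $n+20Km$, and hence degree at least $n/2+10Km$. Apply Lemma~\ref{lem:reserve} to obtain $X_0$, $Y_0$ and $Z$. Then apply Theorem~\ref{thm:stars} to obtain $W$ and $Z^*$.

Let $G'$ be obtained from $G$ by deleting the vertices in $W$ and all edges with a colour in $Z\cup Z^*$. By (S1), both parts of $G'$ have size $n':=n-|W|/2$. By (S1), (S2) and (R1), every vertex of $G'$ has weighted degree at least
\[
n+20Km-|W|-m-|Z^*|\ge n\ge n'.
\]
So Theorem~\ref{thm:near} gives a rainbow matching $M_1$ of $G'$ whose set $L$ of uncovered vertices in $G'$ satisfies $|L\cap X|=|L\cap Y|\le D$.

Since $L$ is disjoint from $W\supseteq X_0\cup Y_0$, property (R2) gives a $Z$-matching $M_2$ which matches $L\cap X$ onto a set $Y'\subseteq Y_0$, and $L\cap Y$ onto a set $X'\subseteq X_0$. We have $|X'|=|Y'|$. So by (S3) there is a $Z^*$-matching $M_3$ with vertex set $W\setminus(X'\cup Y')$.

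The vertex sets of $M_1$, $M_2$ and $M_3$ partition $V(G)$. Each of these matchings is rainbow. Moreover, $M_1$ has no colour in $Z\cup Z^*$, and $Z\cap Z^*=\emptyset$. Thus $M_1\cup M_2\cup M_3$ is a perfect rainbow matching of $G$.
\end{proof}

\section{Covering radius of sets of permutations}\label{sec:perm}

It remains to translate Theorem~\ref{thm:dirac} into the language of permutations. Let $d:=C\sqrt n\log^{5/2}n$.

\begin{proof}[Proof of Corollary~\ref{cor:partial}]
For each edge $e$ of $K_{n,n}$, let $\mu(e)$ be the number of members of $\mathcal M$ which contain $e$. Let $G$ be the spanning subgraph formed by the edges with $\mu(e)\le1$. Leave $e$ blank if $\mu(e)=0$. If $\mu(e)=1$, colour $e$ with the member of $\mathcal M$ which contains it. Each colour class is a matching, so $G$ is partially coloured.

We have $w(e)\ge2-\mu(e)$ for every edge $e$ of $K_{n,n}$. Hence every vertex $v$ satisfies
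\[
w(v)\ge\sum_{e\ni v}(2-\mu(e))\ge2n-(n-d)=n+d.
\]
By Theorem~\ref{thm:dirac}, $G$ has a perfect rainbow matching $M$. An edge of $M$ lies in a member of $\mathcal M$ only if it has that member as its colour. So $M$ shares at most one edge with each member of $\mathcal M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:codes}]
Let $\mathcal P\subseteq S_n$ with $|\mathcal P|\le n-d$. Regard the members of $\mathcal P$ as perfect matchings of $K_{n,n}$. By Corollary~\ref{cor:partial}, there is a permutation $\pi$ which agrees with each member of $\mathcal P$ in at most one position. So the covering radius of $\mathcal P$ is not at most $n-2$, and therefore $f(n,2)>n-d$.

Since $n\ge2$, we have $\pi\notin\mathcal P$. If $\mathcal P$ is a permutation code of distance $n-1$, then so is $\mathcal P\cup\{\pi\}$, and hence $\mathcal P$ is not maximal.
\end{proof}

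\end{document}
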